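\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tmd}{\mathrm{Tmd}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the sharp bound on the threshold metric dimension of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of sensors in a graph is threshold-$k$ resolving if every vertex is within distance $k$ of a sensor and is determined by its distances to the sensors, truncated at $k+1$. Bartha, Komj\'athy and Raes found the least possible size of such a set in a tree on $n$ vertices, through a long analysis of three edge-rewiring operations. We give a short proof of their theorem in which the tree is never modified. Following a scheme that Zhang used for the broadcast dimension, we treat the sensors one at a time, and we show that removing a deepest sensor costs at most $k+1+\lfloor (k^2+k+1)/3\rfloor$ identified vertices. The argument also gives the exact maximum number of truncated distance vectors that $m$ arbitrary sensors can produce in a tree.
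\end{abstract}

\section{Introduction}

Suppose that a signal starts from an unknown vertex of a graph $G$, and that sensors placed on some of the vertices report their distances from it. The least number of sensors that always suffices to locate the source is the \emph{metric dimension} of $G$ \cite{slater75,harary76}. If the sensors have range $k$, so that they say nothing more about a distant source than that it is out of range, and if every vertex must be in range of some sensor, then the corresponding number is the \emph{threshold-$k$ metric dimension} $\Tmd_k(G)$. Up to the last requirement, this is the truncated metric dimension of \cite{tfl21,fglty22}.

Bartha, Komj\'athy and Raes determined how small this parameter can be on a tree of given size. The purpose of this paper is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{bkr21}}]\label{thm:main}
For every $k\ge1$ and every tree $T$ on $n\ge1$ vertices,
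\begin{equation}\label{eq:main}
\Tmd_k(T)\ge\left\lceil\frac{3n+k^2+k+\one_{k\equiv1\ (\mathrm{mod}\ 3)}}{k^2+4k+3+\one_{k\equiv1\ (\mathrm{mod}\ 3)}}\right\rceil .
\end{equation}
For every $n$ and $k$, equality holds for some tree on $n$ vertices.
\end{theorem}

The proof in \cite{bkr21} brings a largest tree with $m$ sensors into a normal form by three kinds of rewiring. For each kind it has to be checked, case by case, that all pairs of vertices remain distinguished. We keep the tree fixed and use induction on the number of sensors. A smaller set of sensors need not resolve the whole tree, so we bound the size of \emph{any} set of vertices that the sensors can tell apart. The induction step rests on two lemmas of a few lines each, both derived from one elementary inequality for distances in a tree.

\subsection{Related work and open questions}

\emph{Bounds for trees.} For $k=1$, Theorem \ref{thm:main} is Slater's bound $\Tmd_1(T)\ge (n+1)/3$ for locating-dominating sets \cite{slater87}. For general $k$, Tillquist, Frongillo and Lladser \cite{tfl21} constructed trees with about $k^2/4$ vertices per sensor, and \cite{bkr21} showed that the optimum is about $k^2/3$. Our extremal trees are those of \cite{bkr21}. The type and height coordinates of Section \ref{sec:prelim} and the optimisation in Lemma \ref{lem:count} also come from that paper (Definition 3.11 and Lemma 7.3 there). We prove everything that we use.

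\emph{Broadcast dimension.} The earlier work closest to our method is Zhang's proof \cite[Section 4]{zhang20} that a tree on $n$ vertices has broadcast dimension at least $\sqrt{n/6}$; in that problem the sensors may have different ranges. Zhang adds the sensors one at a time, in order of depth when the ranges are equal, and compares each new sensor with a single earlier one. This scheme is the one we follow, and our Lemma \ref{lem:partner} is a version of her Lemma 4.2 for equal ranges. Her lemma and her reduction to two sensors each go through four configurations of three sensors, and she bounds the contribution of a sensor of range $k$ by $(k+1)(2k+1)$. What we add is a direct labelling of the vertices that are lost with a sensor. It needs no such configurations, and it gives the sharp constant.

\emph{Profile complexity.} Truncated distance vectors are also studied under the name of \emph{profiles} \cite{jr23,bbfqr25}. In particular, $m$ sensors of range $k$ produce $O(k^2m)$ profiles in an outerplanar graph \cite{bbfqr25}. Propositions \ref{prop:upper} and \ref{prop:construction} below give the exact maximum for trees.

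\emph{Open questions.} It would be interesting to know whether a labelling like ours gives sharp constants for the broadcast dimension of trees, or for profiles in outerplanar graphs.

Section \ref{sec:model} contains the definitions and an outline of the proof, and Section \ref{sec:prelim} the elementary facts that we need. The induction is carried out in Sections \ref{sec:A}--\ref{sec:C}. In Section \ref{sec:opt} we construct the extremal trees and deduce Theorem \ref{thm:main}.

\section{Model and results}\label{sec:model}

Throughout, $k\ge1$ is a fixed integer and $T=(V,E)$ is a finite tree with graph distance $d$. We write $[a,b]$ for the vertex set of the path from $a$ to $b$, so that $p\in[a,b]$ if and only if $d(a,p)+d(p,b)=d(a,b)$. We put $d_k(a,b):=\min\{d(a,b),k+1\}$.

\begin{defn}[Identified sets]\label{def:identify}
Let $S\subseteq V$ be a set of \emph{sensors}. A sensor $u$ \emph{measures} a vertex $x$ if $d(u,x)\le k$. The \emph{$S$-profile} of $x$ is the vector $(d_k(u,x))_{u\in S}$. We say that $S$ \emph{identifies} a set $W\subseteq V$ if each vertex of $W$ is measured by some sensor in $S$, and the vertices of $W$ have distinct $S$-profiles. A \emph{threshold-$k$ resolving set} is a set that identifies $V$, and $\Tmd_k(T)$ is the least size of such a set.
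\end{defn}

Define
\[
c_k:=\left\lfloor\frac{k^2+k+1}{3}\right\rfloor=\frac{k^2+k+\one_{k\equiv1\ (\mathrm{mod}\ 3)}}{3},
\qquad N_k(m):=(k+1)m+(m-1)c_k .
\]
Theorem \ref{thm:main} will follow from the next two statements.

\begin{prop}[Upper bound]\label{prop:upper}
If a set of $m\ge1$ sensors in a tree identifies $W$, then $|W|\le N_k(m)$.
\end{prop}

\begin{prop}[Construction]\label{prop:construction}
If $m\ge1$ and $1+(k+1)(m-1)\le n\le N_k(m)$, then some tree on $n$ vertices has a threshold-$k$ resolving set of size $m$.
\end{prop}

\begin{remark}
Choosing one vertex for each profile, we see from Proposition \ref{prop:upper} that any $m$ sensors in a tree produce at most $N_k(m)$ profiles other than $(k+1,\dots,k+1)$. If one drops the requirement that every vertex be measured, a tree resolved by $m$ sensors therefore has at most $N_k(m)+1$ vertices.
\end{remark}

\subsection{Discussion and methodology}

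Since $N_k(m)-N_k(m-1)=k+1+c_k$, we have to find a sensor whose removal costs at most $k+1+c_k$ vertices of $W$. We do so in three steps.

Step A: A deepest sensor $s$ has a \emph{partner} $t$, which measures every vertex that is measured by both $s$ and some other sensor.

Step B: If $t$ does not distinguish $x$ from $y$, and $x$ is closer to $s$ than $y$ is, then $x$ has a \emph{gate} $q$ on $[s,t]$. Every sensor that does not distinguish $x$ from $y$ reports the same value for $x$ as if its path to $x$ ran through $q$.

Step C: We remove $s$, and among measured vertices whose profiles now coincide we keep only the one farthest from $s$. Each discarded vertex is determined by its gate and its distance from the gate. The gate $s$ accounts for at most $k+1$ vertices, and all other gates together for at most $c_k$.

The rewiring in \cite{bkr21} also yields structural information on the largest trees, which we do not recover here.

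\section{Preliminaries: Paths, types and heights}\label{sec:prelim}

In a tree, every walk from $a$ to $b$ visits all of $[a,b]$. Hence, for all vertices $a,b,z$,
\begin{equation}\label{eq:cover}
[a,b]\subseteq[a,z]\cup[z,b].
\end{equation}
So if $p\in[a,b]$, then the path from $z$ to $a$ or the path from $z$ to $b$ passes through $p$. This gives
\begin{equation}\label{eq:key}
d(z,p)+\min\{d(p,a),d(p,b)\}\le\max\{d(z,a),d(z,b)\}\qquad\text{for all }p\in[a,b],\ z\in V.
\end{equation}

Let $s,t$ be vertices at distance $D\ge1$. The \emph{projection} of a vertex $x$ on $[s,t]$ is the vertex $q\in[s,t]$ closest to $x$; it lies on both $[s,x]$ and $[t,x]$. In terms of the \emph{type} $j=d(s,q)$ and the \emph{height} $h=d(q,x)$ of $x$, we have
\[
d(s,x)=j+h,\qquad d(t,x)=D-j+h .
\]
Thus if $q\notin\{s,t\}$ and both $s$ and $t$ measure $x$, then $(j,h)$ belongs to
\[
P_D:=\big\{(j,h)\in\mathbb Z^2:\ 1\le j\le D-1,\ \ 0\le h\le k-\max\{j,D-j\}\big\}.
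\]

\begin{lemma}[Number of type--height pairs]\label{lem:count}
We have $|P_D|\le c_k$ for all $D\ge1$, with equality for $D=\lfloor(2k+2)/3\rfloor+1$.
\end{lemma}

\begin{proof}
Let $J$ be the set of types $j$ that occur in $P_D$, and let $\ell=|J|$, so that $D\ge\ell+1$. Pairing the smallest element of $J$ with the largest, the second smallest with the second largest, and so on, we get $\sum_{j\in J}|j-D/2|\ge(\ell-1)+(\ell-3)+\dots=\lfloor\ell^2/4\rfloor$. Therefore
\begin{align*}
|P_D|=\sum_{j\in J}\Big(k+1-\frac D2-\Big|j-\frac D2\Big|\Big)
&\le\ell(k+1)-\frac{\ell(\ell+1)}2-\Big\lfloor\frac{\ell^2}4\Big\rfloor\\
&=\frac{k^2+k+1}{3}-\frac{(2k+1-3\ell)^2}{12}-\frac{\one_{\ell\text{ even}}}{4}.
\end{align*}
As $|P_D|$ is an integer, it is at most $c_k$. For the stated value of $D$ we have $D\le k+1$, so $J=\{1,\dots,D-1\}$ and the inequality above is an equality. Moreover $|2k+1-3\ell|\le1$, so the two subtracted terms add up to at most $1/3$. Hence $|P_D|=c_k$.
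\end{proof}

\section{Step A: Choosing a sensor and its partner}\label{sec:A}

\begin{lemma}[Partner]\label{lem:partner}
Every set $S$ of at least two sensors contains distinct sensors $s,t$ with the following property: a vertex that is measured by $s$ and by some $u\in S\setminus\{s\}$ is also measured by $t$.
\end{lemma}

\begin{proof}
Root $T$ anywhere, and let $s$ be a sensor of maximum depth. Let $p$ be the deepest vertex that is a common ancestor of $s$ and another sensor, where each vertex counts as its own ancestor. Then $p\in[s,u]$ for all $u\in S\setminus\{s\}$. Let $t\in S\setminus\{s\}$ be closest to $p$. Some sensor other than $s$ is a descendant of $p$, and it is no deeper than $s$, so $d(p,t)\le d(p,s)$. For all $x\in V$ and $u\in S\setminus\{s\}$, inequality \eqref{eq:key} now gives
\[
d(x,t)\le d(x,p)+d(p,t)\le d(x,p)+\min\{d(p,s),d(p,u)\}\le\max\{d(x,s),d(x,u)\}.\qedhere
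\]
\end{proof}

\section{Step B: Finding a gate}\label{sec:B}

\begin{lemma}[Gate]\label{lem:gate}
Suppose that $d(t,x)=d(t,y)$ and $d(s,x)<d(s,y)$, and let $q$ be the projection of $x$ on $[s,t]$. Then $q\ne t$, and every vertex $u$ with $d_k(u,x)=d_k(u,y)$ satisfies
\begin{equation}\label{eq:gate}
d_k(u,x)=\min\{d(u,q)+d(q,x),\,k+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $q\in[s,x]$,
\[
d(q,y)\ge d(s,y)-d(s,q)>d(s,x)-d(s,q)=d(q,x).
\]
Since $q\in[t,x]$, it follows that $d(t,q)+d(q,y)>d(t,x)=d(t,y)$, that is, $q\notin[t,y]$. In particular $q\neq t$. By \eqref{eq:cover}, $q\in[t,x]\subseteq[t,y]\cup[y,x]$, so $q\in[x,y]$. The triangle inequality and \eqref{eq:key} give
\[
d(u,x)\le d(u,q)+d(q,x)\le\max\{d(u,x),d(u,y)\}.
\]
After truncation at $k+1$, both outer terms equal $d_k(u,x)$.
\end{proof}

\section{Step C: Removing the sensor}\label{sec:C}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
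We use induction on $m$. A single sensor identifies at most $k+1=N_k(1)$ vertices, one at each distance $0,\dots,k$. Now let $S$ identify $W$, with $|S|=m\ge2$. Take $s,t$ from Lemma \ref{lem:partner}, and put $S'=S\setminus\{s\}$ and $D=d(s,t)$. Let $X$ be the set of vertices $x\in W$ such that either
\begin{itemize}
\item[(a)] no sensor in $S'$ measures $x$, or
\item[(b)] some sensor in $S'$ measures $x$, and some $y\in W$ with the same $S'$-profile as $x$ has $d(s,x)<d(s,y)$.
\end{itemize}
Two vertices of $W$ with the same $S'$-profile have different distances from $s$, and the closer one is in $X$. Hence $S'$ identifies $W\setminus X$, and $|W\setminus X|\le N_k(m-1)$ by induction. It remains to prove that $|X|\le k+1+c_k$.

We assign to each $x\in X$ a gate $q\in[s,t]\setminus\{t\}$ such that \eqref{eq:gate} holds for \emph{all} $u\in S$.

In case (a), $s$ measures $x$, and we take $q=s$. Then \eqref{eq:gate} is trivial for $u=s$, and for $u\in S'$ both of its sides equal $k+1$.

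In case (b), the $S$-profiles of $x$ and $y$ must differ in the coordinate $s$, so $s$ measures the closer vertex $x$. By Lemma \ref{lem:partner}, $t$ measures $x$ too, and as $t\in S'$ we get $d(t,x)=d(t,y)$. We take $q$ to be the projection of $x$ on $[s,t]$. Lemma \ref{lem:gate} shows that $q\ne t$ and that \eqref{eq:gate} holds for $u\in S'$. It holds for $u=s$ because $q\in[s,x]$.

Give $x$ the label $(j,h)=(d(s,q),d(q,x))$. The number $j$ determines $q$, so by \eqref{eq:gate} the label determines the $S$-profile of $x$. Distinct vertices of $X$ therefore have distinct labels. If $j=0$, then $h=d(s,x)\in\{0,\dots,k\}$. If $j\ge1$, then we are in case (b), where both $s$ and $t$ measure $x$, and so $(j,h)\in P_D$. By Lemma \ref{lem:count}, $|X|\le k+1+|P_D|\le k+1+c_k$.
\end{proof}

\section{The size of the optimal tree}\label{sec:opt}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
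Let $D=\lfloor(2k+2)/3\rfloor+1\le k+1$, and let $H$ be any tree on a set $S$ of $m$ sensors. Replace each edge $\{s,t\}$ of $H$ by a path of length $D$, and to the inner vertex of this path at distance $j$ from $s$ attach a pendant path of length $k-\max\{j,D-j\}$. The set $A_{st}$ of vertices created from this edge corresponds to $P_D$ through type and height, so $|A_{st}|=c_k$. Finally, attach a pendant path of length $k$ to each sensor. The resulting tree has $N_k(m)$ vertices, and all of them are measured.

We show that the profile of a vertex $x$ determines $x$. For an edge $\{s,t\}$ of $H$, we have $x\in A_{st}$ if and only if both $s$ and $t$ measure $x$ and $|d(s,x)-d(t,x)|<D$, because every vertex outside $A_{st}$ has projection $s$ or $t$ on $[s,t]$. This condition can be read off the profile. When it holds, the two distances give the type and height of $x$, and hence $x$ itself. If $x$ is in none of the sets $A_{st}$, then it lies on the pendant path of some sensor $s$, possibly with $x=s$. In that case the profile has its unique smallest entry in the coordinate $s$, and this entry is the position of $x$ on the path. So $S$ is a threshold-$k$ resolving set.

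The subdivision of $H$ has $1+D(m-1)\le n$ vertices. We can therefore shorten the pendant paths, one leaf at a time, until exactly $n$ vertices remain. This removes no sensor and changes no distance between remaining vertices, so $S$ is still a threshold-$k$ resolving set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $n\le N_k(m)$ is equivalent to $m\ge(3n+3c_k)/(3k+3+3c_k)$. Hence the right-hand side of \eqref{eq:main} is the least positive integer $m$ with $n\le N_k(m)$, and \eqref{eq:main} is Proposition \ref{prop:upper} with $W=V$.

For this $m$ we have $n\ge1+(k+1)(m-1)$. This is clear if $m=1$, and otherwise $n>N_k(m-1)\ge(k+1)(m-1)$. Proposition \ref{prop:construction} now gives a tree on $n$ vertices with $\Tmd_k\le m$, and this tree attains equality in \eqref{eq:main}.
\end{proof}

Taking $n=N_k(m)$, we also recover \cite[Proposition 2.4]{bkr21}: the largest trees with threshold-$k$ metric dimension $m$ have exactly $(k+1)m+(m-1)c_k$ vertices.

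\end{document}
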